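\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tp}{\mathbf{t}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spn}{span}

\title{Capita aut Navia: Interim Rules, Arbitrary Constraints, and Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winner-selecting dice give each type of each candidate an independent random score, and select the feasible set of candidates with the largest total. Dughmi, Kempe, and Qiang proved that under a matroid constraint and independent priors with $m$ types in all, every feasible interim rule is implemented by dice with at most $m+1$ sides each. They conjectured that dice fail for some other constraints, and asked for an efficient construction for matroids.

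We show that \emph{two} sides suffice, for \emph{every} feasibility constraint and every prior on finitely many types, correlated or not. This disproves the conjecture, and the total number of sides we use is optimal for almost every interim rule. Given an optimization oracle for the constraint, such coins can be computed up to error $\epsilon$ in time polynomial in the input length and $1/\epsilon$.

For matroids with independent priors, computing exact dice is polynomial-time equivalent to computing expected ranks. It is therefore in polynomial time for $k$ winners, and \#P-hard for graphic matroids. Finally, when independent types range over infinite sets, a downward-closed constraint admits dice for all feasible interim rules if and only if it is a matroid, and then two sides again suffice.
\end{abstract}

\section{Introduction}

An auctioneer sees the types of the bidders and must pick a feasible set of winners. For many purposes, all that matters about this choice is its \emph{interim rule}: the probability with which each bidder wins, given his own type. Border's theorem \cite{border} and its descendants describe which interim rules are feasible. A designer who has settled on one still needs a procedure that realizes it, and would like that procedure to be simple.

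The model of simplicity is Myerson's auction \cite{myerson}, which converts each type into a number and maximizes the sum. Order sampling \cite{rosen} does the same with independent random numbers. Dughmi, Kempe, and Qiang \cite{DKQ} combined the two in \emph{winner-selecting dice}. Each type owns a die, each candidate rolls the die of his type, and the feasible set with the largest total wins. Their main theorem concerns matroid constraints and independent priors with $m$ types in all. It states that every feasible interim rule is implemented by dice with at most $m+1$ sides each.

Their proof is non-constructive, and relies on monotonicity properties of matroids. They conjectured that under some other constraint there is a feasible interim rule with no dice implementation. They also gave an efficient construction for a single winner, and asked for one for general matroids. \emph{We determine which constraints admit dice, how many sides are needed, and how hard the dice are to compute.}

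\subsection{Our Results}

Call a die with at most two sides a \emph{coin}. Our main result (Theorem~\ref{thm:main}, in Section~\ref{sec:exist}) is that every feasible interim rule on finitely many types is implemented by coins. The feasible sets may form any family, not necessarily downward-closed, and the types may be correlated. The coins never produce a tie. They have $m+d$ sides in total, where $d\le m$ is the dimension of the smallest face of the polytope of interim rules that contains the given rule. Almost every point of that face requires this many (Proposition~\ref{prop:lower}).

The proof begins with deterministic scores and a clairvoyant tie-breaker. It then introduces the coins one at a time, each on a much smaller scale than the last. The bias of each coin is found by a one-dimensional search, and removes one degree of freedom from the tie-breaker.

This procedure is efficient (Theorem~\ref{thm:approx}, in Section~\ref{sec:efficient}). It computes coins with error $\epsilon$ in time polynomial in the input length and $1/\epsilon$. Its only access to the constraint is the ability to find a feasible set of maximum weight, which is needed anyway in order to use the coins.

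For matroids, we also settle the complexity of exact computation (Theorem~\ref{thm:matroid}, in Section~\ref{sec:matroid}). It is equivalent to computing the expected rank of a random set. This yields exact polynomial-time algorithms for uniform, partition, and laminar matroids. For graphic matroids the problem is \#P-hard, and remains so with exponentially small error. Thus, the dependence on $1/\epsilon$ in Theorem~\ref{thm:approx} cannot be made polylogarithmic unless \#P-hard problems have randomized polynomial-time algorithms.

Since the number of sides does not grow with $m$, one may ask whether finiteness is needed at all. Here matroids do turn out to be special (Theorem~\ref{thm:infinite}, in Section~\ref{sec:infinite}). With independent priors, matroids admit coins on arbitrary type spaces. Every other downward-closed constraint has a feasible interim rule, on countably many types, that no dice implement.

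\subsection{Additional Discussion of Related Work}

The theorem of \cite{DKQ} extends that of Aires, Jonasson, and Nerman \cite{aires} for $k$ winners and fixed types. Alaei et al.\ \cite{alaei} describe the feasible interim rules of matroid environments by expected ranks. Gopalan, Nisan, and Roughgarden \cite{GNR} show that expected ranks are \#P-hard to compute and that there is no tractable Border's theorem for graphic matroids. Our hardness result concerns a different task, in which feasibility is promised and only an implementation is requested.

For arbitrary constraints, Cai, Daskalakis, and Weinberg \cite{CDW} implement every feasible interim rule by a lottery over virtual welfare maximizers. These are dice whose rolls are \emph{correlated}. We borrow from them the idea of running the ellipsoid method on a sampled surrogate of the prior, with samples conditioned on each type.

Independent noise appears in the literature on perturbed optimizers. Berthet et al.\ \cite{berthet} note that with smooth noise of full support, the expected maximizer over a polytope sweeps out its interior as the objective is shifted. That argument gives continuous dice for interior rules, but it does not give coins. Babson et al.\ \cite{babson} study minimum spanning trees under independent weights, and encode such weights by finite weighted words, much like the lists of sides in Section~\ref{sec:matroid}. For one item and continuous types, Andreyanov, Krasikov, and Suzdaltsev \cite{AKS} show that the extreme monotone interim rules are those induced by deterministic scores.

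\section{Preliminaries}

\subsection{Winner Selection and Interim Rules}

There are $n$ candidates with disjoint type sets $T_1,\dots,T_n$. Until Section~\ref{sec:infinite}, their union is a finite set $T=[m]$. A \emph{profile} $\tp$ contains one type of each candidate. An \emph{environment} $(f,\I)$ consists of a prior $f$ on profiles and a non-empty family $\I\subseteq 2^{[n]}$ of feasible sets. We write $f(t)$ for the probability that $t\in\tp$, assume it is positive, and put $f_{\min}=\min_t f(t)$.

A winner-selection rule maps each profile to a random feasible set. Its \emph{interim rule} $x$ lists the probability $x(t)$ that the owner of $t$ wins, given that $t\in\tp$. Its \emph{winning vector} $y$ has entries $y_t=f(t)x(t)$. An interim rule is \emph{feasible} if it arises in this way. Let $V(\tp)\subseteq\{0,1\}^m$ consist of the indicator vectors of the sets $\{t_i:i\in S\}$ for $S\in\I$. The winning vectors form the polytope
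\[
 P=\sum_{\tp}f(\tp)\conv V(\tp).
\]
Distances are in the $\ell_\infty$ norm unless stated otherwise.

\subsection{Dice and Coins}

A \emph{die} is a distribution on $\R$. We call the points of its support \emph{sides}, and reserve the word \emph{face} for polytopes. Given one die per type, the candidates independently roll the dice of their types, and a feasible set with maximum total score wins. The tie-breaking rule sees the candidates' scores but not their types.

A system of \emph{coins} is given by a side vector $c=(c_k^0,c_k^1)_{k\in T}\in\R^{2m}$ and biases $p\in[0,1]^m$. Coin $k$ shows $c_k^1$ with probability $p_k$, and $c_k^0$ otherwise. It is \emph{single-sided} if $c_k^0=c_k^1$. For $b\in\{0,1\}^m$, put $c^b=(c_k^{b_k})_{k\in T}$. The coins are \emph{tie-free} if $\ip{c^b}{a}\ne0$ for all $b$ and all nonzero $a\in\{0,\pm1\}^m$. Tie-free coins never consult the tie-breaking rule.

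The \emph{sign pattern} of $c$ lists the signs of $\ip{c}{a}$ for $a\in\{0,\pm1\}^{2m}$. It determines all comparisons between feasible sets. For $g\in\R^{2m}$, we write $c\oplus g$ for $Mc+g$, where $M>0$ is large enough that all nonzero signs in the pattern of $c$ are retained. If $c$ is integral, any $M>\|g\|_1$ will do. Thus $c\oplus g$ uses $g$ to break the ties of $c$. With $\omega_k^0=\omega_k^1=2^{k-1}$, the vector $c\oplus\omega$ is always tie-free.

\subsection{Matroids}

When $\I$ is a matroid with rank function $\rk$, we follow \cite{DKQ} in selecting winners greedily among the candidates with positive scores. We use the standard fact that an independent set has maximum weight if and only if it has no element of negative weight and, for every $v>0$, contains a basis of the elements of weight at least $v$.

For $\qv\in[0,1]^n$, the \emph{expected rank} is $\rho(\qv)=\E[\rk(Y)]$, where $Y$ contains each $i$ independently with probability $q_i$. It is multilinear, with $\partial_i\rho\ge0$ and $\partial_i\partial_j\rho\le0$. The derivative $\partial_i\rho(\qv)$ is the probability that $Y\setminus\{i\}$ does not span $i$.

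\subsection{Linear Programming}

We use two classical results.

\begin{theorem}[{Gr\"otschel, Lov\'asz, and Schrijver \cite[Chapter 6]{GLS}}]\label{thm:gls}
For rational polyhedra with a known polynomial bound on the encoding length of their defining inequalities, exact linear optimization and separation are polynomial-time equivalent. Either one yields a point of the relative interior in polynomial time. For polytopes, such a bound follows from one on the encoding length of the vertices.
\end{theorem}

\begin{theorem}[Frank and Tardos \cite{FT}]\label{thm:ft}
Given $c\in\mathbb{Q}^{2m}$, one can compute in polynomial time an integer vector with the same sign pattern and entries of absolute value $2^{O(m^3)}$.
\end{theorem}

\section{Existence of Coin Implementations for Arbitrary Constraints}\label{sec:exist}

\begin{theorem}\label{thm:main}
Let $(f,\I)$ be any environment with $m$ types. Let $x$ be a feasible interim rule, and let $d$ be the dimension of the smallest face of $P$ containing its winning vector. Then $x$ is implemented by tie-free coins, of which at least $m-d$ are single-sided. The sides can be taken to be integers of absolute value at most $(2m)!$. If $f$ and $x$ are rational, the biases can be taken to be rational.
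\end{theorem}

The count of $m+d$ sides is best possible in every environment.

\begin{proposition}\label{prop:lower}
Fix a tie-breaking rule with rational probabilities, such as a deterministic or uniform one. For every face $F$ of $P$ and almost every $y\in F$, any dice with winning vector $y$ have at least $m+\dim F$ sides in total.
\end{proposition}

\begin{proof}
Consider dice with $m+e$ sides in total, where $e<\dim F$. The values of the sides matter only through the table giving the distribution of the winner set for each profile and each outcome of the rolls. There are countably many such tables. For a fixed table, the winning vector is a polynomial function of $e$ free probabilities. Its image therefore meets $F$ in a null set.
\end{proof}

\subsection{Coins with Unresolved Ties}

For use in Section~\ref{sec:efficient}, we allow a more general source of randomness. A \emph{source} is a measure $\mu$, of total mass at most $1$, on pairs $(\tp,U)$ with $U\in[0,1)^m$. We require that, conditioned on $\tp$, each $U_k$ is uniform. Coin $k$ shows side $b_k=1$ when $U_k<p_k$, and side $b_k=0$ otherwise. In the \emph{standard source}, $\tp\sim f$ and the $U_k$ are independent of $\tp$ and of each other. Theorem~\ref{thm:main} uses only the standard source.

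A \emph{scenario} is a pair $\sigma=(\tp,b)$, where $\tp$ has positive mass and $b\in\{0,1\}^m$. Let $\mu_p(\sigma)$ be its mass under the biases $p$. Let $F_c(\sigma)$ be the face of $\conv V(\tp)$ that maximizes $\ip{c^b}{\cdot}$. Define
\[
 Q(c,p)=\sum_\sigma\mu_p(\sigma)F_c(\sigma),\qquad
 W(c)=\spn\bigcup_\sigma\bigl(F_c(\sigma)-F_c(\sigma)\bigr).
\]
The polytope $Q(c,p)$ consists of the winning vectors available to a tie-breaker who sees the whole scenario. It does not depend on the biases of single-sided coins. Any two of its points differ by a vector of $W(c)$, and $W(c)$ is spanned by vectors in $\{0,\pm1\}^m$.

We say that $J\subseteq T$ \emph{determines} a subspace $W$ if no nonzero vector of $W$ vanishes on $J$.

\begin{lemma}\label{lem:cramer}
If $W$ is spanned by vectors in $\{0,\pm1\}^m$ and is determined by $J$, then $\|u\|\le m\cdot m!\,\|u_J\|$ for all $u\in W$.
\end{lemma}

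\begin{proof}
Let the columns of a $\{0,\pm1\}$ matrix $A$ be a basis of $W$. Some rows $J_0\subseteq J$ form an invertible square submatrix $A_{J_0}$, and $u=AA_{J_0}^{-1}u_{J_0}$. By Cramer's rule, the entries of $AA_{J_0}^{-1}$ are quotients of minors of $A$. They are thus at most $m!$ in absolute value.
\end{proof}

\subsection{Adding One Coin}\label{sec:step}

We maintain coins $(c,p)$, a set $J\subseteq T$, and a target $y$ with three invariants:
\begin{enumerate}
\item[(I1)] the coins in $J$ are single-sided;
\item[(I2)] $J$ determines $W(c)$;
\item[(I3)] $y\in Q(c,p)$.
\end{enumerate}
Fix $j\in J$ and put $J'=J\setminus\{j\}$. We will give coin $j$ a second side so that the invariants hold for $J'$.

Let $K=m!+1$. For $\lambda\in\R^{J'}$, let $\theta_\lambda\in\R^m$ equal $\lambda$ on $J'$, $-1$ at $j$, and $0$ elsewhere. Define the side vectors $g_\lambda$ and $c_\lambda$ by
\[
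 g_\lambda^b=\theta_\lambda+Kb_je_j,\qquad c_\lambda=c\oplus g_\lambda .
\]
Then $F_{c_\lambda}(\sigma)$ is the face of $F_c(\sigma)$ maximizing $\ip{g_\lambda^b}{\cdot}$, and (I1) holds for $c_\lambda$ and $J'$. The choice of $K$ ensures (I2), whatever $\lambda$ is.

\begin{lemma}\label{lem:ties}
For every $\lambda$, the set $J'$ determines $W(c_\lambda)$.
\end{lemma}

\begin{proof}
Suppose a nonzero $u\in W(c_\lambda)$ vanishes on $J'$. Since $W(c_\lambda)\subseteq W(c)$, (I2) gives $u_j\ne0$. Scale $u$ so that $u_J=e_j$.

The space $W(c_\lambda)$ is spanned by vectors $a\in\{0,\pm1\}^m$ that satisfy $\ip{g^b_\lambda}{a}=0$ for some $b$. Each has $\ip{\theta_\lambda}{a}\in K\Z$. Write $e_j$ as a combination of linearly independent restrictions $a_J$ of such vectors. By Cramer's rule, the coefficients have a common denominator $D$ with $1\le D\le m!$. Since $\theta_\lambda$ is supported on $J$, we get $-D=D\ip{\theta_\lambda}{e_j}\in K\Z$. This contradicts $K>m!$.
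\end{proof}

It remains to choose $\lambda$ and the bias of coin $j$ so as to keep (I3). Write $p[q]$ for $p$ with its $j$th entry replaced by $q\in[0,1]$. Consider the following linear program, with a variable $z^\sigma\in F_c(\sigma)$ for each scenario:
\begin{equation}\label{eq:lp}
 \text{maximize }\ \sum_\sigma\mu_{p[q]}(\sigma)\,(Kb_j-1)\,z^\sigma_j
 \quad\text{subject to}\quad
 \sum_\sigma\mu_{p[q]}(\sigma)\,z^\sigma_k=y_k\quad(k\in J').
\end{equation}
The \emph{aggregate} of a solution is $\sum_\sigma\mu_{p[q]}(\sigma)z^\sigma$. By (I1), $Q(c,p[q])=Q(c,p)$. So by (I3), the program has a feasible solution with aggregate $y$.

\begin{lemma}\label{lem:curve}
For each $q$, all optimal solutions of \eqref{eq:lp} have the same aggregate $z(q)$. Moreover:
\begin{enumerate}
\item $z(q)\in Q(c_\lambda,p[q])$ for any optimal dual multipliers $\lambda$;
\item $z_j(0)\le y_j\le z_j(1)$;
\item $\|z(q)-z(q')\|\le(m+1)!\,|q-q'|$;
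\item if $z_j(q)=y_j$, then $z(q)=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a constant, the Lagrangian of \eqref{eq:lp} with multipliers $\lambda$ is $\sum_\sigma\mu_{p[q]}(\sigma)\ip{g_\lambda^b}{z^\sigma}$. Its maximizers are the choices with $z^\sigma\in F_{c_\lambda}(\sigma)$ in all scenarios of positive mass. If $\lambda$ is dual optimal, every optimal solution is such a maximizer, so its aggregate lies in $Q(c_\lambda,p[q])$. These aggregates agree on $J'$, and hence coincide by Lemma~\ref{lem:ties}. This defines $z(q)$ and proves Part 1.

Conversely, a feasible solution that maximizes the Lagrangian for any $\lambda$ is optimal. Therefore,
\begin{equation}\label{eq:converse}
 z\in Q(c_\lambda,p[q])\ \text{ and }\ z_{J'}=y_{J'}\quad\Longrightarrow\quad z=z(q).
\end{equation}

At $q=0$, we have $b_j=0$ almost everywhere, so the program minimizes coordinate $j$ of the aggregate. At $q=1$ it maximizes that coordinate. Comparing with the solution whose aggregate is $y$ gives Part 2. Part 4 follows from (I2), because $z(q)$ and $y$ both lie in $Q(c,p)$ and agree on $J$.

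For Part 3, let $\Lambda_\lambda$ be the set of $q$ for which $Q(c_\lambda,p[q])$ has a point agreeing with $y$ on $J'$. This set is closed, since the faces are compact and the masses are continuous in $q$. The sets $\Lambda_\lambda$ cover $[0,1]$. There are only finitely many of them, since there are finitely many families of faces.

Let $q,q'\in\Lambda_\lambda$. By \eqref{eq:converse}, we can write $z(q)=\sum_\sigma\mu_{p[q]}(\sigma)z^\sigma$ with $z^\sigma\in F_{c_\lambda}(\sigma)$ for all $\sigma$. Put $z'=\sum_\sigma\mu_{p[q']}(\sigma)z^\sigma$. Changing $q$ to $q'$ changes the scenario on a set of measure at most $|q-q'|$, so $\|z'-z(q)\|\le|q-q'|$. Both $z'$ and $z(q')$ lie in $Q(c_\lambda,p[q'])$, and on $J'$ they differ by at most $|q-q'|$. Lemmas~\ref{lem:cramer} and~\ref{lem:ties} give $\|z(q')-z'\|\le m\cdot m!\,|q-q'|$. Hence Part 3 holds within each $\Lambda_\lambda$.

For arbitrary $q<q'$, the closed sets above make $z$ continuous. So there is a largest $\bar q\in[q,q']$ such that Part 3 holds for the pair $(q,\bar q)$. If $\bar q<q'$, then some $\Lambda_\lambda$ contains points decreasing to $\bar q$, and thus also contains $\bar q$. The inequality then extends past $\bar q$, a contradiction.
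\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $y$ be the winning vector of $x$, and $F$ the smallest face of $P$ containing it. Choose $w\in\R^m$ whose maximizers over $P$ form $F$. Start with the standard source, $c^0=c^1=w$, and $p=0$. A face of a Minkowski sum is the sum of the corresponding faces. Hence $Q(c,p)=F$ and $\dim W(c)=d$, so some set $J$ of $d$ types determines $W(c)$. The invariants hold.

While $J\neq\emptyset$, pick $j\in J$. By Lemma~\ref{lem:curve} and the Intermediate Value Theorem, there are $q$ and $\lambda$ with $y=z(q)\in Q(c_\lambda,p[q])$. Replace $(c,p,J)$ by $(c_\lambda,p[q],J')$, which preserves the invariants. After $d$ steps, $W(c)=\{0\}$. Every scenario now has a unique maximizer, and $Q(c,p)=\{y\}$. Passing to $c\oplus\omega$ changes none of these maximizers and makes the coins tie-free. Only $d$ coins have received a second side.

After scaling, $c$ solves a system of constraints $\ip{c}{a}\ge1$ and $\ip{c}{a}=0$, with $a\in\{0,\pm1\}^{2m}$, that prescribes its sign pattern. Take a basic solution of this system and multiply it by the absolute value of the basis determinant. By Cramer's rule, the result is an integer vector with the same sign pattern and entries at most $(2m)!$ in absolute value.

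Finally, suppose $f$, $y$, and the biases chosen so far are rational. Under the standard source, $Q(c_\lambda,p[q])=(1-q)Q_0+qQ_1$ for rational polytopes $Q_0,Q_1$. This set contains $y$ exactly when $(y,q)\in\conv(Q_0\times\{0\}\cup Q_1\times\{1\})$. The admissible $q$ thus form a non-empty interval with rational endpoints, and we may choose one of the endpoints. \qed

\begin{remark}
The proof uses nothing about $V(\tp)$ except that it is a non-empty subset of $\{0,1\}^m$. So it also covers multi-item auctions, with one coordinate for each pair of a type and an item. In the characterization of \cite{CDW}, the virtual values can therefore be drawn independently, each from a two-point distribution.
\end{remark}

\section{Efficient Construction of Coins}\label{sec:efficient}

\begin{theorem}\label{thm:approx}
Suppose we can maximize linear functions over $\I$, and can sample a profile from $f$ conditioned on any one type. Given the rational marginals $f(t)$, a rational feasible interim rule $x$, and $\epsilon,\delta\in(0,1)$, a randomized algorithm outputs tie-free coins. With probability at least $1-\delta$, their interim rule is within $\epsilon$ of $x$ at every type. The running time is polynomial in the input length, $1/\epsilon$, and $\log(1/\delta)$.
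\end{theorem}

For explicit independent priors, the sampling assumption always holds. We first give a deterministic algorithm for sources whose winning probabilities can be computed. We then build such a source by sampling.

\subsection{Description of the Algorithm}

Fix an integer $L$, given in unary. An \emph{evaluator} for a source $\mu$ takes tie-free coins with integer sides and biases in $2^{-L}\Z$. It returns, in polynomial time, the $2m$ numbers $\mu(k\text{ wins and }b_k=\beta)$. We also require that for such biases the masses $\mu_p(\sigma)$ have a common denominator of polynomial length.

An evaluator lets us optimize over the polytope $\widehat Q(c,p)\subseteq\R^{2m}$ of all vectors
\[
 \Bigl(\sum_{\sigma:\,b_k=\beta}\mu_p(\sigma)z_k^\sigma\Bigr)_{k\in T,\ \beta\in\{0,1\}},\qquad z^\sigma\in F_c(\sigma).
\]
Indeed, evaluating the coins $(c\oplus g)\oplus\omega$ returns a maximizer of the integer objective $g$. The vertices of $\widehat Q(c,p)$ have polynomial length. By Theorem~\ref{thm:gls}, we can solve linear programs over $\widehat Q(c,p)$, or its projection $Q(c,p)$, with additional explicit constraints.

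\begin{lemma}\label{lem:algorithm}
Given an evaluator, an integer vector $c_0$ of single-sided coins, and a rational $y\in Q(c_0,0)$, one can compute in polynomial time tie-free coins whose winning vector under $\mu$ is within $(m+2)!\,2^{-L}$ of $y$. Their sides are integers of absolute value $2^{O(m^3)}$ and retain all nonzero signs in the pattern of $c_0$. Their biases lie in $2^{-L}\Z$.
\end{lemma}

\begin{proof}
Start with $c=c_0$, $p=0$, and $J=T$. For $j=1,\dots,m$, do the following.
\begin{enumerate}
\item By binary search, find $q\in2^{-L}\Z\cap[0,1)$ with $z_j(q)\le y_j\le z_j(q+2^{-L})$.
\item Compute optimal dual multipliers $\lambda$ for \eqref{eq:lp} at $q$.
\item Replace $(c,p,J)$ by $(c_\lambda,p[q],J\setminus\{j\})$, and shorten $c$ using Theorem~\ref{thm:ft}.
\end{enumerate}
At the end, apply Theorem~\ref{thm:ft} to $c\oplus\omega$ and output the result with the biases $p$.

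We claim that the invariants always hold for some target $y'$ with $y'_J=y_J$. Initially $y'=y$. The three steps read only coordinates of $y$ in $J$, so they behave as if they had been given $y'$. By Lemma~\ref{lem:curve}, the search succeeds, and $z(q^*)=y'$ for some $q^*\in[q,q+2^{-L}]$. Take $z(q)$ as the new target. It satisfies the invariants, agrees with $y$ on $J'$, and is within $(m+1)!\,2^{-L}$ of $y'$. After $m$ rounds, the target is the winning vector of the coins, and it has moved by at most $(m+2)!\,2^{-L}$.

Program \eqref{eq:lp} is a linear program over $\widehat Q(c,p[q])$ with $|J'|$ explicit equations, so $z(q)$ is computable in polynomial time. Its dual minimizes $\eta-\ip{\lambda}{y_{J'}}$ subject to $\eta\ge\ip{g_\lambda}{\hat z}$ for all vertices $\hat z$ of $\widehat Q(c,p[q])$. Separation for the dual is optimization over that polytope, so $\lambda$ is computable as well. Step 3 prevents the encoding length from growing between rounds.
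\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

Let $L$ be the least integer with $(m+2)!\,2^{-L}\le\epsilon f_{\min}/(3m)$. Lemma~\ref{lem:algorithm} always outputs a member of a fixed finite class $\mathcal C$ of tie-free coin systems, with $\log|\mathcal C|=O(m^4+mL)$.

Define $\xi(\tp)=\bigl(\sum_{k\in\tp}1/f(k)\bigr)^{-1}$, so that $\xi(\tp)\le f(k)$ for all $k\in\tp$. Draw $N$ independent pairs $(\tp^\ell,u^\ell)$ as follows. Pick a type uniformly, and draw $\tp^\ell$ from $f$ conditioned on containing it. Thus a profile $\tp$ is drawn with probability $f(\tp)/(m\xi(\tp))$. Independently, draw $u^\ell$ uniformly from $(2^{-L}\Z\cap[0,1))^m$. With $\tau$ uniform on $[0,1)$, define
\[
 \hat\mu=\frac1N\sum_{\ell=1}^N\xi(\tp^\ell)\cdot\mathrm{Law}_\tau\bigl(\tp^\ell,\ (u^\ell+\tau\mathbf 1)\bmod 1\bigr).
\]
(Such random shifts are due to Cranley and Patterson \cite{CP}.) This is a source. It has an evaluator: for each $\ell$, the range of $\tau$ splits into at most $2m+1$ intervals on which $b$ is constant, and each interval costs one optimization over $\I$.

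Fix coins in $\mathcal C$, with true interim rule $x'$ and winning vector $\hat y$ under $\hat\mu$. The quantity $m\hat y_k/f(k)$ is an average of $N$ independent random variables in $[0,m]$. For each fixed $\tau$, the random choice of $u^\ell$ flips the coins independently with exactly their biases. Each of the $N$ variables therefore has mean
\[
 \frac m{f(k)}\sum_{\tp}\frac{f(\tp)}{m\xi(\tp)}\,\xi(\tp)\Pr[k\text{ wins}\mid\tp]=x'(k).
\]
The same holds for one fixed winner-selection rule implementing $x$. Take $N=O(m^2\epsilon^{-2}\log(m|\mathcal C|/\delta))$. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ all these averages are within $\epsilon/3$ of their means.

In that event, the polytope $Q(0,0)$ of $\hat\mu$ contains a point $y$ with $|my_k/f(k)-x(k)|\le\epsilon/3$ for all $k$. Find one by linear programming, and apply Lemma~\ref{lem:algorithm} to it with $c_0=0$. The resulting coins satisfy $m|\hat y_k-y_k|/f(k)\le\epsilon/3$. They belong to $\mathcal C$, so $|x'(k)-m\hat y_k/f(k)|\le\epsilon/3$. Adding the three errors proves the theorem. \qed

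\section{Exact Construction of Dice for Matroids}\label{sec:matroid}

In this section, the matroid is given by an independence oracle and the priors are independent. All priors, interim rules, and dice are explicit lists of rational numbers.

\begin{theorem}\label{thm:matroid}
The following tasks are equivalent under polynomial-time Turing reductions that do not change the matroid.
\begin{enumerate}
\item[(a)] Given a rational $\qv$, compute the expected rank $\rho(\qv)$.
\item[(b)] Given a prior and a feasible interim rule $x$, compute dice that implement $x$ exactly.
\item[(c)] Given a prior, a feasible $x$, and $L$ in unary, compute coins whose interim rule is within $2^{-L}$ of $x$.
\end{enumerate}
The reduction from (b) to (a) produces dice with at most $7m$ sides in total.
\end{theorem}

\begin{corollary}
Tasks (b) and (c) can be solved in polynomial time for uniform, partition, and explicitly given laminar matroids. They are \#P-hard for graphic matroids.
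\end{corollary}

\begin{proof}
In a laminar matroid, the rank of $Y$ within a set of the laminar family is the smaller of that set's capacity and the total rank within its children. Its distribution can be computed from the leaves up. Uniform and partition matroids are special cases.

For a graph with terminals $s,t$, add the edge $st$ and give all other edges probability $1/2$. The derivative of $\rho$ at the new edge is the probability that $s$ and $t$ are disconnected. Computing it is \#P-hard \cite{valiant}; see also \cite{GNR}.
\end{proof}

\subsection{From Expected Ranks to Dice}

For $\qv\in\prod_t[0,f(t)]$, let $h(\qv)$ be the value of $\rho$ at the vector with entries $\sum_{t\in T_i}q_t$. The function $h$ is multilinear, with $\partial_th\ge0$ and $\partial_s\partial_th\le0$. An oracle for (a) computes these derivatives. For $S\subseteq T$, let $R(S)$ be the expected rank of the candidates whose types lie in $S$. This is the value of $h$ at the vector equal to $f$ on $S$ and $0$ elsewhere. Every $z\in P$ satisfies $z(S)\le R(S)$, where $z(S)=\sum_{t\in S}z_t$.

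Consider dice whose sides are distinct and nonzero. The \emph{mass} of a side is the probability that its type shows up and rolls it. A candidate with a positive score wins exactly when the candidates with higher scores do not span him. So a positive side of type $t$ with mass $\alpha$ contributes
\begin{equation}\label{eq:side}
 \alpha\,\partial_th(\qv)
\end{equation}
to $y_t$, where $\qv$ lists, for each type, the total mass of its sides above the given one. This is an evaluator for the standard source, so Lemma~\ref{lem:algorithm} solves (c) given (a).

To solve (b), we reserve a few sides of small mass in advance. Their effect on the winning vector is linear, and we use them to cancel the error left by Lemma~\ref{lem:algorithm}.

\begin{lemma}\label{lem:exact}
Given an oracle for (a), task (b) can be solved in polynomial time with at most $7m$ sides.
\end{lemma}

\begin{proof}
Let $y$ be the winning vector of $x$, let $F$ be the smallest face of $P$ containing it, and let $W=\spn(F-y)$. Optimization over $P$ is separation for its normal cone at $y$. So Theorem~\ref{thm:gls} yields an integer vector $w$ in the relative interior of that cone, and the maximizers of $w$ over $P$ form $F$. The facets of $P$ have polynomial encoding length. Hence we can compute an $r>0$ of polynomial length such that $F$ contains every point of $y+W$ within distance $r$ of $y$.

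\emph{Step 1: directions.} For $v\ge0$, let the \emph{level} $S_v$ be $\{t:w_t=v\}$, and define $S_{>v}$ and $S_{\ge v}$ similarly. Let $\B_v$ be the box of vectors $\qv$ that equal $f$ on $S_{>v}$, vanish outside $S_{\ge v}$, and lie between $0$ and $f$ on $S_v$. Join $s,t\in S_v$ by an edge if $\partial_s\partial_th\not\equiv0$ on $\B_v$. Call $t$ \emph{dead} if $w_t<0$, or if $w_t=0$ and $\partial_th\equiv0$ on $\B_0$; in the latter case $t$ is isolated. The derivatives are multilinear and do not change sign, so these conditions can be tested at the center of the box.

Choose a spanning forest on each level. In each tree of level $0$ that is not a dead type, choose a root. Let $A$ contain $e_s-e_t$ for each forest edge $st$, and $e_t$ for each root $t$. Then $A$ is a basis of the space of vectors that vanish on dead types and sum to zero on each tree of positive level. The coordinates of a vector $u$ in this basis are, up to sign, sums of $u$ over subtrees. They are thus at most $m\|u\|$ in absolute value.

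We claim that $W\subseteq\spn A$. Let $z\in F$. By the description of maximum-weight independent sets, $z$ vanishes where $w<0$, and $z(S_{>v})=R(S_{>v})$ for all $v\ge0$. For a tree $C$ of level $v$, it follows that
\[
 z(C)\le R(S_{>v}\cup C)-R(S_{>v}).
\]
For a dead type of level $0$, the right side is zero. On $\B_v$, no monomial of $h$ involves two different trees, so the right sides add up to $R(S_{\ge v})-R(S_{>v})$. For $v>0$ this equals $z(S_v)$, and all the inequalities are equalities. Hence $z(C)$ is constant on $F$, which proves the claim.

\emph{Step 2: copies.} Put $\gamma=\min\{r,f_{\min}\}/(8m)$. We split each type into \emph{small copies} of probability $\gamma$ and one \emph{large copy} with the remaining probability. Dice for the copies combine into dice for the original types. Give the copies single-sided scores $c_0$, placing the levels in decreasing order. Within level $v$, the scores decrease strictly along the following list:
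\begin{enumerate}
\item one small copy of each type in $S_v$;
\item for each forest edge $st$, a small copy of $t$ immediately followed by a small copy of $s$;
\item the large copies of all types in $S_v$, which share one score.
\end{enumerate}
These scores are positive, except that the large copies of level $0$ score $0$. Each type of level $0$ has one more small copy, with a negative score. Types with $w_t<0$ get negative scores. There are at most $4m$ small copies, and each large copy has probability at least $\gamma$.

Let $Q'$ be the image of $Q(c_0,0)$ under adding up the copies of each type. A set that is optimal for $c_0$ is optimal for $w$, so $Q'\subseteq F$. When no small copy shows up, the two notions of optimality agree. So every point of $F$ is within $4m\gamma\le r/2$ of $Q'$.

It follows that $Q'$ contains every $y^*\in y+W$ with $\|y^*-y\|\le r/2$. Otherwise, separate $y^*$ strictly from $Q'$ by a linear functional on $W$. Move from $y^*$ a distance $r/2$ within $W$, in the direction that increases this functional fastest. We reach a point of $F$ at distance more than $r/2$ from $Q'$, a contradiction.

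\emph{Step 3: corrections.} Take any tie-free coins for the copies that retain the nonzero signs of $c_0$. Their winning vector lies in $F$. The two sides of a small copy are either both negative, or both positive and adjacent in the order, so we merge them. We may now make two kinds of moves.
\begin{itemize}
\item For a forest edge $st$, move mass $\alpha\le\gamma$ from its copy of $s$ to a new side just above its copy of $t$. By \eqref{eq:side}, this adds $\alpha\gamma\,|\partial_s\partial_th(\qv)|\,(e_s-e_t)$ to the winning vector, where $\qv$ is the mass above the pair.
\item For a root $t$, move mass $\alpha\le\gamma$ from its negative small copy to a new positive side below all other positive sides. This adds $\alpha\,\partial_th(\qv)\,e_t$, where $\qv$ is the mass of the original positive sides.
\end{itemize}
The effects of the moves add up. An edge move does not change the mass above any side outside its pair. Root moves do not affect higher sides, and do not affect each other because the roots lie in different trees.

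In each move, $\qv\in\B_v$ and $\gamma\le q_k\le f(k)-\gamma$ for all $k\in S_v$. Let $D$ be a common denominator of the numbers $f(t)$. The relevant derivative has constant sign on $\B_v$, and has absolute value at least $D^{-n}$ at some corner. By multilinear interpolation, its absolute value at $\qv$ is at least $\gamma^mD^{-n}$. Put $\kappa=\gamma^{m+2}D^{-n}/2$. We can then add $\sum_{a\in A}\kappa_aa$ to the winning vector, for any coefficients $\kappa_a\in[0,2\kappa]$. The moves keep all winner sets optimal for $w$, so $A\subseteq W$. Thus $W=\spn A$.

\emph{Step 4: the algorithm.} Let $y^*=y-\kappa\sum_{a\in A}a$. It lies in $y+W$, within $m\kappa\le r/2$ of $y$, and hence in $Q'$. Find a preimage in $Q(c_0,0)$ by linear programming, and apply Lemma~\ref{lem:algorithm} to it. With $L$ of polynomial size, we obtain coins as in Step 3 whose winning vector $y'\in F$ satisfies $\|y'-y^*\|\le\kappa/m$. Then $y-y'=\sum_{a\in A}\kappa_aa$ with all $\kappa_a\in[0,2\kappa]$. Making the corresponding moves yields exactly $y$.

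All numbers have polynomial length. The small copies use at most $4m$ sides, the large copies at most $2m$, and the moves at most $m$.
\end{proof}

\subsection{From Dice to Expected Ranks}

The next lemma completes the proof of Theorem~\ref{thm:matroid}.

\begin{lemma}
Given an oracle for (b) or for (c), task (a) can be solved in polynomial time.
\end{lemma}

\begin{proof}
Let $\qv$ have common denominator $D$, and put $\eta=D^{-n}$. Let $Y$ be the random set defining $\rho(\qv)$, let $Y_i=Y\cap[i-1]$, and let $\pi_i$ be the probability that $Y_i$ does not span $i$. Then $\rho(\qv)=\sum_iq_i\pi_i$, and each $\pi_i$ is a multiple of $\eta$. We compute $\pi_1,\dots,\pi_n$ in order.

If $\{k<i:q_k=1\}$ spans $i$, then $\pi_i=0$. Otherwise $\pi_i\ge\eta$, and we build the following instance. Each candidate $k<i$ is \emph{on} with probability $q_k$ and \emph{off} otherwise; we omit types of probability zero. He is to win with probability $\pi_k$ when on, and never when off. We identify $Y_i$ with the set of candidates who are on. Candidate $i$ has one type, and is to win with probability $\eta$. Later candidates have one type and are never to win. This interim rule is feasible: scan $Y_i$ greedily in increasing order, and then add $i$ with probability $\eta/\pi_i$ if he is not spanned.

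Obtain dice with error at most $\epsilon=\eta^2/(10n+5)$, and let $X$ be their winner set. The nonnegative integer $\rk(Y_i)-|X\cap Y_i|$ has expectation at most $n\epsilon$. The probability that $X\not\subseteq Y_i\cup\{i\}$ is at most $n\epsilon$. So, except with probability $2n\epsilon$, the set $X\setminus\{i\}$ is a basis of $Y_i$. In that case, $i$ wins exactly when his score is positive and $Y_i$ does not span him.

Let $\alpha$ be the probability that the die of $i$ is positive, which we can read off. By independence, $|\alpha\pi_i-\eta|\le(2n+1)\epsilon=\eta^2/5$. Hence $\alpha\ge4\eta/5$ and $|\pi_i-\eta/\alpha|\le\eta/4$. Rounding $\eta/\alpha$ to the nearest multiple of $\eta$ gives $\pi_i$.
\end{proof}

\section{Coins for Infinite Type Sets}\label{sec:infinite}

We now let the types be drawn independently from arbitrary probability spaces. Rules and dice are measurable in the types, and interim rules are identified when they agree almost everywhere.

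\begin{theorem}\label{thm:infinite}
Let $\I$ be downward-closed. If $\I$ is a matroid, then every feasible interim rule for independent priors is implemented by coins, with ties having probability zero. If $\I$ is not a matroid, then there are independent priors on countable type sets and a feasible interim rule that no dice implement, under any tie-breaking rule.
\end{theorem}

\subsection{Matroids}

We will pass to the limit from finite environments. For this, the coins of each candidate should have no side of one lying strictly between the two sides of another. A second, non-constructive proof that coins exist gives this property.

\begin{lemma}\label{lem:round}
In any finite environment and under any tie-breaking rule, every feasible interim rule is implemented by coins that are each supported on two consecutive integers.
\end{lemma}

\begin{proof}
Let $y$ be the winning vector, $F$ the smallest face of $P$ containing it, and $W=\spn(F-y)$. Let $w$ be an integer vector whose maximizers form $F$. Choose $r>0$ such that $F$ contains the Euclidean ball of radius $r$ about $y$ in $y+W$, and fix an integer $M>n(n/r+1)$. For $\theta\in W$ with $\|\theta\|_2\le n/r$, let the coin of $t$ round $Mw_t+\theta_t$ to an adjacent integer without bias. The resulting winning vector $\Phi(\theta)$ is continuous in $\theta$.

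By the choice of $M$, the winner set is always optimal for $w$, so $\Phi(\theta)\in F$. Among the sets optimal for $w$, it is within $n$ of optimal for $\theta$. Therefore,
\[
 \ip{\theta}{\Phi(\theta)-y}\ \ge\ \max_{z\in F}\ip{\theta}{z-y}-n\ \ge\ r\|\theta\|_2-n .
\]
This is nonnegative when $\|\theta\|_2=n/r$. By Brouwer's theorem, a continuous vector field on a ball that nowhere points inward on the boundary has a zero. So $\Phi(\theta)=y$ for some $\theta$.
\end{proof}

For a closed set $C\subseteq[0,1]$ containing $0$ and $1$, and for $a\in[0,1]$, let $\Sp(C,a)$ be the distribution with mean $a$ on the nearest points of $C$ to either side of $a$. If $a\in C$, it is a point mass. It is weakly continuous in $(C,a)$, with the Hausdorff metric on $C$. Indeed, at $a\notin C$ the two neighbors vary continuously. As we approach a pair with $a\in C$, the variance tends to zero, since it is the product of the distances to the two neighbors.

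\begin{proof}[Proof of Theorem~\ref{thm:infinite} for matroids]
Write $x_i$ for the interim rule of candidate $i$.

\emph{Step 1: finite approximations.} For $\ell\ge1$, merge the types of $i$ that have the same value of $\lfloor\ell x_i(t)\rfloor$. The averaged rule $x^\ell$ is feasible, and is within $1/\ell$ of $x$. Apply Lemma~\ref{lem:round}, breaking ties by adding $2^{-i}$ to the score of candidate $i$. His scores then lie in $\Z+2^{-i}$.

By independence, his probability of winning with a given score does not depend on his type, and it is nondecreasing in the score. Let $C_i^\ell$ consist of $0$, $1$, and the finitely many values of this probability on $\Z+2^{-i}$. The two sides of each coin are consecutive. So, given type $t$, the winning probability of the rolled side has distribution $\Sp(C_i^\ell,x_i^\ell(t))$.

Only the order and signs of the scores matter. Replace each score value of each candidate by an interval whose length is the probability of that value. Lay these intervals end to end in order, with $0$ between the negative and positive ones, and spread each value uniformly over its interval. The score of $i$ now has a $1$-Lipschitz distribution function $G_i^\ell$, supported in $[-n,n]$.

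For continuous distribution functions $G=(G_1,\dots,G_n)$, candidate $i$ wins at score $v$ with probability
\[
 \phi_i^G(v)=\mathbf 1[v>0]\;\partial_i\rho\bigl(1-G_1(v),\dots,1-G_n(v)\bigr).
\]
This function is nondecreasing, and continuous except possibly at $0$.

\emph{Step 2: the limit.} Pass to a subsequence along which $G^\ell\to G$ uniformly and $C_i^\ell\to C_i$ for all $i$. Then $\phi_i^{G^\ell}$ converges uniformly to $\phi_i:=\phi_i^G$. Let $v_i\sim G_i$ be independent. Since $G_i$ has no atoms, weak convergence gives
\begin{equation}\label{eq:law}
 \mathrm{Law}\bigl(\phi_i(v_i)\bigr)=\E_t\bigl[\Sp(C_i,x_i(t))\bigr].
\end{equation}

\emph{Step 3: collapsing level sets.} The non-empty level sets of $\phi_i$ are intervals. Pick a point $\psi_i(a)$ in each non-empty $\phi_i^{-1}(a)$. If the level set has positive $G_i$-mass, pick a point with some of that mass on each side. There are countably many level sets of positive mass, each offering an interval of choices. So we can make their chosen points nonzero and distinct across all candidates. The map $\psi_i$ is increasing, hence measurable. Put $v_i'=\psi_i(\phi_i(v_i))$. Almost surely, $v_i'=v_i$ unless $v_i$ lies in a level set of positive mass.

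Replace $v_i$ by $v_i'$ for $i=1,\dots,n$ in turn. At every stage the scores are almost surely distinct and nonzero, so the optimal set is unique. We claim that it almost surely never changes. Suppose this holds for the first $i-1$ replacements. Then the probability that $i$ wins at score $v$ still equals $\phi_i(v)$ for $G_i$-almost every $v$. By monotonicity, it also equals $\phi_i(v)$ at the chosen points of the level sets of positive mass. Hence $v_i$ and $v_i'$ give the same probability of winning. For fixed scores of the others, winning is monotone in one's own score. So almost surely $i$ wins under both scores or under neither, and in either case the optimal set is the same. This proves the claim.

Finally, let type $t$ of candidate $i$ draw $a\sim\Sp(C_i,x_i(t))$ and show $\psi_i(a)$. This is a coin, and by \eqref{eq:law} it is defined for almost every $t$. The scores are distributed as $(v_1',\dots,v_n')$. By the claim, candidate $i$ wins with probability $a$ when he shows $\psi_i(a)$, for almost every $a$. So type $t$ wins with probability $\E[a]=x_i(t)$.
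\end{proof}

\subsection{Non-Matroids}

\begin{proof}[Proof of Theorem~\ref{thm:infinite} for non-matroids]
A non-empty downward-closed family is a matroid if the exchange axiom holds for all $I,I'$ with $|I\setminus I'|=1$ and $|I'\setminus I|=2$ \cite[Theorem 39.1]{schrijver}. So, after renaming candidates, there is a set $Z$ disjoint from $\{1,2,3\}$ such that $Z\cup\{1,2\}$ and $Z\cup\{3\}$ are feasible, while $Z\cup\{1,3\}$ and $Z\cup\{2,3\}$ are not.

Let candidates $1,2,3$ have types $a\in\N\cup\{\infty\}$, $\beta\in\{0,1\}$, and $k\in\N$, where $\N=\{0,1,\dots\}$. Give all types positive probability, with geometric tails. All other candidates have one type. Let $x$ be the interim rule of selecting $Z\cup\{1,2\}$ when $a+\beta>k$, and $Z\cup\{3\}$ otherwise.

We first show that no other winner-selection rule implements $x$. In any implementation, all of $Z$ wins, and nobody outside $Z\cup\{1,2,3\}$ does. Candidate $3$ cannot win together with $1$ or with $2$. His probability of winning is complementary to each of theirs. So the winner set is almost surely $Z\cup\{1,2\}$ or $Z\cup\{3\}$. Let $\chi$ indicate the former; then $\chi=1$ when $a=\infty$. The interim rule determines
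\[
 \E\bigl[(a\mathbf 1[a<\infty]+\beta-k-\tfrac12)\,\chi\bigr].
\]
Among all $\chi$ that equal $1$ when $a=\infty$, our rule is the unique maximizer of this quantity. Uniqueness follows.

Now suppose that dice implement $x$. Roll all of them, obtaining $A_a$, $B_\beta$, and $C_k$. Every profile has positive probability. So almost surely $A_a+B_\beta\ge C_k$ whenever $a+\beta>k$, and $A_a+B_\beta\le C_k$ otherwise. In particular, for all $k\in\N$,
\[
 A_k+B_0\le C_k\le\min\{A_k+B_1,\ A_\infty+B_0\},\qquad A_k+B_1\le C_{k+1}\le A_{k+2}+B_0 .
\]
Hence $0\le\ell(B_1-B_0)\le A_{2\ell}-A_0\le A_\infty-A_0$ for every $\ell$, which forces $B_0=B_1$ almost surely. The two types of candidate $2$ thus have the same die, and win with the same probability. But under $x$ their winning probabilities differ by $\Pr[a=k]>0$.
\end{proof}

\section{Directions for Future Work}

Two computational questions remain. First, our exact algorithm for matroids uses up to $7m$ sides in total, while our algorithm for coins has a small error. Theorem~\ref{thm:main} provides exact coins with rational biases, but its proof gives no polynomial bound on their encoding length. We do not know whether exact coins of polynomial length always exist, even for $k$ winners. Second, our algorithms rely on the ellipsoid method. A combinatorial algorithm for $k$ winners, in the spirit of the single-winner algorithm of \cite{DKQ}, would be more useful for order sampling.

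Theorem~\ref{thm:infinite} assumes independent types and a downward-closed constraint. It would be interesting to identify the environments with infinitely many types that admit coins when either assumption is dropped.

\begin{thebibliography}{99}
\bibitem{aires} N. Aires, J. Jonasson, and O. Nerman. Order sampling design with prescribed inclusion probabilities. \emph{Scandinavian Journal of Statistics}, 29, 2002.
\bibitem{alaei} S. Alaei, H. Fu, N. Haghpanah, J. Hartline, and A. Malekian. Bayesian optimal auctions via multi- to single-agent reduction. In \emph{EC}, 2012. arXiv:1203.5099.
\bibitem{AKS} P. Andreyanov, I. Krasikov, and A. Suzdaltsev. Reduced forms: feasibility, extremality, optimality. arXiv:2602.17812, 2026.
\bibitem{babson} E. Babson, M. Duchin, A. Iseli, P. Poggi-Corradini, D. Thurston, and J. Tucker-Foltz. Models of random spanning trees. arXiv:2407.20226, 2024.
\bibitem{berthet} Q. Berthet, M. Blondel, O. Teboul, M. Cuturi, J.-P. Vert, and F. Bach. Learning with differentiable perturbed optimizers. In \emph{NeurIPS}, 2020. arXiv:2002.08676.
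\bibitem{border} K. C. Border. Implementation of reduced form auctions: a geometric approach. \emph{Econometrica}, 59, 1991.
\bibitem{CDW} Y. Cai, C. Daskalakis, and S. M. Weinberg. Optimal multi-dimensional mechanism design: reducing revenue to welfare maximization. In \emph{FOCS}, 2012. arXiv:1207.5518.
\bibitem{CP} R. Cranley and T. N. L. Patterson. Randomization of number theoretic methods for multiple integration. \emph{SIAM Journal on Numerical Analysis}, 13, 1976.
\bibitem{DKQ} S. Dughmi, D. Kempe, and R. Qiang. Alea iacta est: auctions, persuasion, interim rules, and dice. In \emph{ITCS}, 2019. arXiv:1811.11417.
\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7, 1987.
\bibitem{GNR} P. Gopalan, N. Nisan, and T. Roughgarden. Public projects, Boolean functions, and the borders of Border's theorem. In \emph{EC}, 2015. arXiv:1504.07687.
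\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{myerson} R. B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6, 1981.
\bibitem{rosen} B. Ros\'en. Asymptotic theory for order sampling. \emph{Journal of Statistical Planning and Inference}, 62, 1997.
\bibitem{schrijver} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{valiant} L. G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM Journal on Computing}, 8, 1979.
\end{thebibliography}

\end{document}
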